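\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Tr}[1]{\left\langle{#1}\right\rangle}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A Short Proof of Bulk Universality for Sparse Complex non-Hermitian Random Matrices}
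\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a new proof of a theorem of Osman: the bulk correlation functions of a complex matrix with independent entries, whose $r$-th absolute moments are $O(N^{-1-(r-2)\epsilon})$, converge at a polynomial rate to those of the Ginibre ensemble. After a small Gaussian component is added, a Schur complement reduces the problem to an $n\times n$ Gaussian matrix plus an almost linear function of the spectral parameter, with $n$ a small power of $N$. Universality for this model follows from unitary invariance. The reduction needs bounds on only two positive traces, in place of local laws for resolvent chains of every length, and no integral formula for the correlation functions is used.
\end{abstract}

\section{Introduction}
This paper is about the eigenvalues of a sparse non-Hermitian random matrix that lie within distance $O(N^{-1/2})$ of a point in the open unit disk $\D$. We take the model from \cite{Osm}.
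\begin{definition}\label{def1}
For $\epsilon>0$, we write $X\in\mc{S}_{N}(\epsilon)$ if $X\in\C^{N\times N}$ has independent entries and, for some $q\geq N^{\epsilon}$ and constants $C_{r}$,
\[
\E X_{ij}=\E X_{ij}^{2}=0,\qquad\E|X_{ij}|^{2}=\frac{1}{N},\qquad\E|X_{ij}|^{r}\leq\frac{C_{r}}{Nq^{r-2}}\quad(r>2).
\]
\end{definition}
Decreasing $q$ weakens the last condition, so we assume throughout that $q=N^{\epsilon}$ and $\epsilon\leq1/2$. The entries need not be identically distributed or have densities. The basic example is a dense matrix in which each entry is retained with probability $q^{2}/N$ and then rescaled.

For dense matrices, universality was proven by Tao--Vu \cite{TV15} when four moments match those of a Gaussian. The matching condition was removed at the edge by Cipolloni--Erd\H{o}s--Schr\"{o}der \cite{CES21} and in the bulk by Maltsev--Osman \cite{MO}. For sparse matrices, the edge was treated by He \cite{He} and the bulk by Osman \cite{Osm}. The proof in \cite{Osm}, which is the only one we know of, has three substantial parts. The first is a local law for products of arbitrarily many resolvents, obtained from the zigzag method and iterated cumulant expansions. The second is a refinement of the analysis in \cite{MO}, based on partial Schur decomposition, supersymmetry and Laplace's method, in which the resolvent bounds are carried through a sequence of random projections. The third is a comparison argument, which invokes the least singular value theorems of Tao--Vu \cite{TV08} and Che--Lopatto \cite{CL}.

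We also add a small Gaussian component and later remove it, but each of these parts is replaced by something shorter. The first becomes one differential inequality, applied to two traces. The second becomes a Schur complement followed by a second moment calculation. The two least singular value theorems become a single volume estimate. Apart from classical inequalities and standard facts about Gaussian matrices, everything is proven here, including the single resolvent local law. We do not recover the multi-resolvent laws of \cite{Osm}, which have other applications.

To state the result, set
\[
\rho^{(k)}_{GinUE}(\mbf{w}):=\det\left[\frac{1}{\pi}e^{-\frac{1}{2}(|w_{i}|^{2}+|w_{j}|^{2})+\bar{w}_{i}w_{j}}\right]_{i,j=1}^{k}.
\]
\begin{theorem}[Theorem 1.1 in \cite{Osm}]\label{thm1}
Fix $\epsilon>0$, $z\in\D$, $k\in\mathbb{N}$ and $f\in C^{2}_{c}(\C^{k})$. There is an $\omega>0$ such that the eigenvalues $\lambda_{i}$ of $X\in\mc{S}_{N}(\epsilon)$ satisfy
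\[
\E\sum_{i_{1}\neq\cdots\neq i_{k}}f\bigl(N^{1/2}(\lambda_{i_{1}}-z),\dots,N^{1/2}(\lambda_{i_{k}}-z)\bigr)=\int_{\C^{k}}f(\mbf{w})\rho^{(k)}_{GinUE}(\mbf{w})\diff\mbf{w}+O(N^{-\omega}),
\]
where the sum is over pairwise distinct indices.
\end{theorem}

We deduce this from a result on Gaussian-divisible matrices. For $A\in\C^{N\times N}$ and $\eta>0$, write $A_{z}:=A-z$ and
\begin{equation}\label{eq:T}
H_{z}(\eta):=(A_{z}^{*}A_{z}+\eta^{2})^{-1},\qquad\wt{H}_{z}(\eta):=(A_{z}A_{z}^{*}+\eta^{2})^{-1},\qquad T_{z}(\eta):=\eta\wt{H}_{z}(\eta)^{1/2}H_{z}(\eta)^{1/2}.
\end{equation}
The matrix $T_{z}$ records the overlaps between left and right singular vectors of $A_{z}$, with most weight on singular values of order $\eta$ or less. Microscopic linear statistics at the origin are denoted by
\[
\mc{N}_{A}(f):=\sum_{i}f\bigl(N^{1/2}\lambda_{i}(A)\bigr).
\]
Fix a smooth $\phi\geq0$ supported in $\D$ with $\int\phi=\pi$, and let $\phi_{R}(w):=\phi(w/R)$.
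\begin{definition}\label{def2}
Let $n\in\mathbb{N}$, $C_{0}\geq1$ and $R:=n^{1/100}$. We write $A\in\mc{M}_{N}(n,C_{0})$ if, for all $|\zeta|\leq nN^{-1/2}$:
\begin{enumerate}[label=(\alph*)]
\item $C_{0}^{-1}\leq\eta\Tr{H_{\zeta}(\eta)}\leq C_{0}$ for $n/N\leq\eta\leq1$;
\item $\|T_{\zeta}(\eta)\|\leq N^{1/2}n^{-0.33}$ for $n/N\leq\eta\leq n^{2}/N$;
\item $|\mc{N}_{A}(\phi_{R})-R^{2}|\leq R^{5/3}$.
\end{enumerate}
\end{definition}
Here $\Tr{\cdot}$ is the normalised trace. A \emph{standard Gaussian} matrix has independent, rotation invariant complex Gaussian entries of variance one.
\begin{theorem}\label{thm2}
Fix $\delta,R_{0}>0$ and $C_{0}\geq1$. Let $n\in[N^{\delta},N^{1/6}]$ be an even integer and $s\simeq n^{5/2}/N$. Let $A$ be deterministic and satisfy (a) at $\zeta=0$, let $Y$ be an $N\times N$ standard Gaussian matrix, and assume that
\[
\P\bigl(A+sY\in\mc{M}_{N}(n,C_{0})\bigr)\geq1-1/n.
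\]
Then $Y$ can be coupled with an $n\times n$ standard Gaussian matrix $Z$ so that, with probability $1-O(n^{-c})$,
\[
\Bigl|\mc{N}_{A+sY}(f)-\sum_{i}f(\lambda_{i}(Z))\Bigr|\lesssim n^{-c}\|f\|_{C^{2}}
\]
for all $f\in C^{2}$ supported in $|w|\leq R_{0}$. The constant $c>0$ is absolute.
\end{theorem}

Each condition has a separate role. By (a), the matrix $A$ has $n$ singular values so small that they can be set to zero. In a suitable basis $A+sY$ then has $n$ centred Gaussian rows, and its rescaled eigenvalues are the zeros of
\begin{equation}\label{eq:pencil}
w\mapsto\det\bigl(Z_{0}+\Psi(w)\bigr),
\end{equation}
where $Z_{0}$ is an $n\times n$ standard Gaussian matrix independent of $\Psi$, and $\Psi(0)=0$. By (b), $\Psi$ is holomorphic and bounded on a large disk, and hence almost linear near the origin. Unitary invariance of $Z_{0}$ shows that the zeros then depend on $\Psi$ essentially through the single number $\|\Psi'(0)\|_{\HS}$, which sets their density. This number need not be computed, because (c) determines the density.

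The reduction to \eqref{eq:pencil} is a Grushin problem in the sense of \cite{SZ}. Zeros of determinants of Gaussian matrix-valued functions were studied by Krishnapur \cite{Kri}. Our treatment of \eqref{eq:pencil} is close in spirit to the work of Vianna \cite{Via}, who obtains the Ginibre process at the origin for ratios of independent random matrices from the convergence of a determinant field.

Conditions (b) and (c) will be verified using the following bounds.
\begin{theorem}\label{thm3}
Let $X\in\mc{S}_{N}(\epsilon)$, fix $\kappa>0$ and let $N^{\kappa}\leq\nu\leq q^{1/10}$. Define $T=T_{z}(\eta)$ by \eqref{eq:T} with $A=X$. Then
\[
|\Tr{T^{*}T}-1|\prec\nu^{-1/2},\qquad\|T\|\prec N^{1/2}\nu^{-1/3},
\]
uniformly for $z$ in compact subsets of $\D$ and $\nu/N\leq\eta\leq1/\nu$.
\end{theorem}
Sharper overlap estimates follow from the local laws in \cite{CEHS,Osm}. To prove Theorem \ref{thm3} we follow $\tr T^{*}T$ and $\tr(T^{*}T)^{3}$ along characteristics, an idea taken from \cite{CES24} (see also \cite{DHK}). The system closes because every resolvent chain that appears is bounded by a Schatten norm of $T$ itself.

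Sections \ref{sec2}, \ref{sec3} and \ref{sec4} contain the proofs of Theorems \ref{thm2}, \ref{thm3} and \ref{thm1}, in that order. The single resolvent law and the least singular value bound are proven in the appendices.

\paragraph{Notation} We write $[n]=\{1,\dots,n\}$. The operator norm, Hilbert--Schmidt norm and least singular value are $\|\cdot\|$, $\|\cdot\|_{\HS}$ and $\sigma_{\min}$. The $l$-th elementary symmetric polynomial of a tuple, or of the eigenvalues of a matrix, is $e_{l}$; coordinate vectors are $\mbf{e}_{a}$. Constants $c,C>0$ do not depend on $N$, which is always large. We write $x\lesssim y$ for $x\leq Cy$, and $x\simeq y$ for $x\lesssim y\lesssim x$. An event has \emph{very high probability} if its complement has probability $O(N^{-D})$ for every $D$. We write $x\prec y$ or $x=O_{\prec}(y)$ if, for every $\xi>0$, $|x|\leq N^{\xi}y$ with very high probability. Resolvents are Lipschitz in $(z,\eta)$ with constant $N^{C}$, so uniform bounds of this kind hold simultaneously in $(z,\eta)$ by a union bound over a net.

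\section{Proof of Theorem \ref{thm2}}\label{sec2}
We start with some linear algebra, valid for any $A\in\C^{N\times N}$. Suppressing $\eta$, let
\[
G_{z}:=\begin{pmatrix}-i\eta&A_{z}\\A_{z}^{*}&-i\eta\end{pmatrix}^{-1}=\begin{pmatrix}i\eta\wt{H}_{z}&A_{z}H_{z}\\H_{z}A_{z}^{*}&i\eta H_{z}\end{pmatrix},\qquad F:=\begin{pmatrix}0&1_{N}\\0&0\end{pmatrix},
\]
and $E_{1}:=FF^{*}$, $E_{2}:=F^{*}F$. The two block columns of $G$ are isometries times $\wt{H}^{1/2}$ and $H^{1/2}$ respectively, and the same is true of $G^{*}$. Hence, if $F_{1},\dots,F_{j}$ alternate between $F$ and $F^{*}$,
\begin{equation}\label{eq:chain}
\eta\,GF_{1}G\cdots F_{j}G\quad\text{has the same nonzero singular values as}\quad(T^{*}T)^{j/2}.
\end{equation}
In particular, $\Gamma:=\eta GFG=\eta\,\partial_{z}G$ has the same nonzero singular values as $T$.

Let $J_{\zeta}:=\binom{A_{\zeta}}{i\eta}\in\C^{2N\times N}$. The orthogonal projection onto its range is
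\begin{equation}\label{eq:Pi}
\Pi_{\zeta}:=J_{\zeta}(J_{\zeta}^{*}J_{\zeta})^{-1}J_{\zeta}^{*}=E_{1}+i\eta G_{\zeta}(E_{1}-E_{2}).
\end{equation}
Thus $\|T\|$ is the speed at which this subspace turns, which leads to the following lemma.
\begin{lemma}\label{lem:hol}
Suppose that $\|T_{\zeta}(\eta)\|\leq\Lambda$ for $|\zeta|\leq1/(4\Lambda)$. On this disk, $J_{0}^{*}J_{\zeta}$ is invertible and $P_{\zeta}:=J_{\zeta}(J_{0}^{*}J_{\zeta})^{-1}J_{0}^{*}$ is holomorphic with $\|P_{\zeta}\|\leq2$. The holomorphic matrix $\mc{E}_{\zeta}:=(J_{0}^{*}J_{\zeta})^{-1}J_{0}^{*}J_{0}$ satisfies $\mc{E}_{0}=1$ and
\begin{equation}\label{eq:ext}
\|\mc{E}_{\zeta}v\|^{2}+\eta^{-2}\|A_{\zeta}\mc{E}_{\zeta}v\|^{2}\leq4\bigl(\|v\|^{2}+\eta^{-2}\|Av\|^{2}\bigr),\qquad v\in\C^{N}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:Pi}, $\partial_{\zeta}\Pi_{\zeta}$ and $\bar{\partial}_{\zeta}\Pi_{\zeta}$ have norm at most $\Lambda$, so $\|\Pi_{\zeta}-\Pi_{0}\|\leq1/2$. Therefore $\|\Pi_{0}x\|\geq\|x\|/2$ on the range of $J_{\zeta}$. This gives the invertibility and, since $\Pi_{0}P_{\zeta}=\Pi_{0}$, the norm bound. Finally, $J_{\zeta}\mc{E}_{\zeta}=P_{\zeta}J_{0}$, which gives \eqref{eq:ext}.
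\end{proof}

We will use three standard Gaussian estimates. If $Z$ is $k\times k$ standard Gaussian and $B$ is deterministic, then
\begin{equation}\label{eq:g1}
\P\bigl(\sigma_{\min}(Z+B)\leq x\bigr)\leq k^{2}x^{2},
\end{equation}
because on this event some row is within $\sqrt{k}x$ of the span of the others. If $Y$ is $k\times d$ standard Gaussian and $0\leq S\leq1$ is a deterministic $d\times d$ matrix, then
\begin{align}
\|YS^{2}Y^{*}-\tr S^{2}\|&\lesssim(k\tr S^{2})^{1/2}+k\qquad\text{with probability at least }1-2e^{-k},\label{eq:g2}\\
\E\|SY^{*}YS-kS^{2}\|&\lesssim(k\tr S^{2})^{1/2}+\tr S^{2}.\label{eq:g3}
\end{align}
The first is Bernstein's inequality with a union bound over a net of the unit sphere of $\C^{k}$. The second is the sample covariance bound \cite[Theorem 4]{KL}, applied in $\mathbb{R}^{2d}$.

Now let $A$ be as in Theorem \ref{thm2}, with singular values $\sigma_{1}\leq\dots\leq\sigma_{N}$. For $\eta=2C_{0}n/N$, condition (a) gives $\sum_{a}\eta^{2}/(\sigma_{a}^{2}+\eta^{2})\geq2n$. The terms with $\sigma_{a}>4C_{0}^{2}\eta$ contribute at most $2\eta^{2}\tr H_{0}(4C_{0}^{2}\eta)\leq n$, so $\sigma_{n}\lesssim n/N$. Let $\wt{A}$ be $A$ with $\sigma_{1},\dots,\sigma_{n}$ replaced by zero, and set
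\[
M:=\wt{A}+sY.
\]
The total variation distance between the laws of $M$ and $A+sY$ is $O(\|A-\wt{A}\|_{\HS}/s)=O(1/n)$. It is therefore enough to prove the theorem for $M$, and we know that $M\in\mc{M}_{N}(n,C_{0})$ with probability $1-O(1/n)$.

Let $(U,U_{\perp})$ be a unitary matrix of left singular vectors of $A$, where the $n$ columns of $U$ correspond to $\sigma_{1},\dots,\sigma_{n}$. Put
\[
B_{\zeta}:=U_{\perp}^{*}(M-\zeta),\qquad Y_{1}:=U^{*}Y.
\]
Then $U^{*}M=sY_{1}$, and $Y_{1}$ is standard Gaussian and independent of the family $B_{\zeta}$.
\begin{lemma}\label{lem:rect}
With probability $1-O(n^{-0.01})$ we have $B_{0}B_{0}^{*}\geq\eta_{-}^{2}$, where $\eta_{-}:=n^{0.99}/N$.
\end{lemma}
\begin{proof}
Let $j=n/2$. For $I\subset\{n+1,\dots,N\}$, let $W_{I}$ be the $|I|\times(|I|+j)$ matrix $(\operatorname{diag}(\sigma_{a})_{a\in I},0)$ plus $s$ times a standard Gaussian matrix. We claim that
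\begin{equation}\label{eq:invmoment}
\E\tr(W_{I}W_{I}^{*})^{-1}\leq x:=8C_{0}^{2}N^{2}/j,
\end{equation}
and argue by induction on $|I|$, starting from the empty set.

The $(a,a)$ entry of $(W_{I}W_{I}^{*})^{-1}$ is $\|\Pi(\sigma_{a}\mbf{e}_{a}+sy)\|^{-2}$. Here $\Pi$ projects onto the $(j+1)$-dimensional orthogonal complement of the other rows, and $y$ is an independent standard Gaussian vector. For standard Gaussian $y'\in\C^{j+1}$, the variable $\|\mu+y'\|^{2}$ has the law $\mathrm{Gamma}(j+1+\ell)$ with $\ell$ Poisson of mean $\|\mu\|^{2}$. Hence
\[
\E\|\mu+y'\|^{-2}=\E\frac{1}{j+\ell}\leq\min\Bigl(\frac{1}{j},\frac{1}{\|\mu\|^{2}}\Bigr)\leq\frac{2}{j+\|\mu\|^{2}}.
\]
The other rows consist of a copy $W$ of $W_{I\setminus\{a\}}$ and an independent centred Gaussian column $sy''$, so $\Pi_{aa}=(1+s^{2}y''^{*}(WW^{*})^{-1}y'')^{-1}$. The function $t\mapsto(s^{2}j+\sigma_{a}^{2}/(1+s^{2}t))^{-1}$ is increasing and concave, and $s^{2}x\geq1$. Jensen's inequality, the induction hypothesis and (a) now give
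\[
\E\tr(W_{I}W_{I}^{*})^{-1}\leq\sum_{a\in I}\frac{2}{s^{2}j+\sigma_{a}^{2}/(2s^{2}x)}\leq4s^{2}x\sum_{a=1}^{N}\frac{1}{\sigma_{a}^{2}+(4C_{0}s^{2}N)^{2}}\leq x,
\]
which proves \eqref{eq:invmoment}.

In the basis of right singular vectors of $A$, we have $B_{0}=(W,sY_{2})$, where $W$ is a copy of $W_{\{n+1,\dots,N\}}$ and $Y_{2}$ is an independent standard Gaussian matrix with $j$ columns. Let $S=\eta_{-}(WW^{*}+\eta_{-}^{2})^{-1/2}$. Then $\E\tr S^{2}\lesssim n^{0.98}$ by \eqref{eq:invmoment}. By \eqref{eq:g3}, $\|SY_{2}Y_{2}^{*}S-jS^{2}\|\leq j/4$ with probability $1-O(n^{-0.01})$. On this event, let $u$ be a unit vector with $\|W^{*}u\|\leq\eta_{-}$. Then $\|S^{-1}u\|^{2}\leq2$, so $s^{2}\|Y_{2}^{*}u\|^{2}\geq s^{2}j/2\geq\eta_{-}^{2}$.
\end{proof}

The next lemma is the reduction to dimension $n$.
\begin{lemma}\label{lem:schur}
There are an $n\times n$ standard Gaussian matrix $Z_{0}$ and an independent random matrix function $\Psi$, both determined by $M$, such that the following hold with probability $1-O(n^{-0.01})$. The function $\Psi$ is holomorphic on $|w|\leq R$, and with $\Psi_{1}:=\Psi'(0)$,
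\begin{equation}\label{eq:Psi}
\|\Psi_{1}\|\lesssim n^{0.18},\qquad\|\Psi(w)-w\Psi_{1}\|\lesssim n^{-0.14}|w|^{2}.
\end{equation}
The zeros of $\det(Z_{0}+\Psi(w))$ in this disk are the points $N^{1/2}\lambda_{i}(M)$ that lie in it, with multiplicity.
\end{lemma}
\begin{proof}
Let $\eta=Kn/N$ for a large constant $K$. Let the columns of $V\in\C^{N\times n}$ be an orthonormal basis of $\ker B_{0}$, chosen as a function of $B_{0}$. Define the rational matrix functions
\[
\mc{B}_{\zeta}:=\begin{pmatrix}\eta^{-1}B_{\zeta}\\V^{*}\end{pmatrix},\qquad V_{\zeta}:=\mc{B}_{\zeta}^{-1}\begin{pmatrix}0\\1_{n}\end{pmatrix},
\]
so that $V_{0}=V$. With $\zeta=N^{-1/2}w$, put
\[
Z_{0}:=Y_{1}V,\qquad\Psi(w):=Y_{1}(V_{\zeta}-V)-s^{-1}\zeta U^{*}V_{\zeta}.
\]
Since $V^{*}(V_{\zeta}-V)=0$, the function $\Psi$ depends only on $B_{0}$ and $Y_{1}(1-VV^{*})$. Hence $Z_{0}$ is standard Gaussian and independent of $\Psi$. Moreover,
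\[
\begin{pmatrix}U_{\perp}^{*}\\U^{*}\end{pmatrix}(M-\zeta)\mc{B}_{\zeta}^{-1}=\begin{pmatrix}\eta&0\\ *&s(Z_{0}+\Psi(w))\end{pmatrix}.
\]
By Cauchy's estimates for $Z_{0}+\Psi$, it suffices to prove that
\begin{equation}\label{eq:goal}
\mc{B}_{\zeta}\text{ is invertible and }\|U^{*}(M-\zeta)V_{\zeta}\|\lesssim s\sqrt{n}\qquad\text{for }|\zeta|\leq cn^{0.32}N^{-1/2}.
\end{equation}

To do so we transfer \eqref{eq:ext} from $M$ to $B_{\zeta}$. Let $r=n^{0.33}N^{-1/2}/4$, and for $|\zeta|\leq r$ define
\[
S_{\zeta}:=\eta(B_{\zeta}^{*}B_{\zeta}+\eta^{2})^{-1/2},\qquad|v|_{\zeta}^{2}:=\|S_{\zeta}^{-1}v\|^{2}=\|v\|^{2}+\eta^{-2}\|B_{\zeta}v\|^{2}.
\]
Let $M'$ be obtained from $M$ by replacing $Y_{1}$ with an independent copy $Y_{1}'$. It has the same law and the same $B_{\zeta}$ as $M$. We may assume that both matrices lie in $\mc{M}_{N}(n,C_{0})$ and that the conclusion of Lemma \ref{lem:rect} holds. By (a) and interlacing,
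\[
Kn/C_{0}\leq\tr S_{\zeta}^{2}\leq(C_{0}K+1)n.
\]
This is a condition on $B_{0}$ alone. Given such a $B_{0}$, apply \eqref{eq:g2} to the $2n\times N$ matrix $\mbf{Y}=\binom{Y_{1}}{Y_{1}'}$ on an $N^{-10}$-net of values of $\zeta$. For large $K$ we obtain, with very high probability,
\begin{equation}\label{eq:YS}
\mbf{Y}S_{0}^{2}\mbf{Y}^{*}\geq n,\qquad\|\mbf{Y}v\|\lesssim\sqrt{n}\,|v|_{\zeta}\quad\text{for all }v\text{ and }|\zeta|\leq r.
\end{equation}

By the first bound, $\mbf{Y}S_{0}$ has a right inverse of norm at most $n^{-1/2}$. So there is a linear map $v\mapsto v_{2}$ with $\mbf{Y}v_{2}=\binom{Y_{1}v}{0}$ and $|v_{2}|_{0}\leq n^{-1/2}\|Y_{1}v\|\lesssim|v|_{0}$. Put $v_{1}=v-v_{2}$. Then $Y_{1}v_{1}=Y_{1}'v_{2}=0$, and therefore
\[
\|Mv_{1}\|=\|B_{0}v_{1}\|,\qquad\|M'v_{2}\|=\|B_{0}v_{2}\|.
\]
By (b), Lemma \ref{lem:hol} applies to $M$ and $M'$ on $|\zeta|\leq r$. Denote the resulting matrices by $\mc{E}_{\zeta}$ and $\mc{E}'_{\zeta}$, and set
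\[
\mc{F}_{\zeta}v:=\mc{E}_{\zeta}v_{1}+\mc{E}'_{\zeta}v_{2}.
\]
This is holomorphic in $\zeta$, with $\mc{F}_{0}=1$. By \eqref{eq:ext}, both $|\mc{E}_{\zeta}v_{1}|_{\zeta}$ and $|\mc{E}'_{\zeta}v_{2}|_{\zeta}$ are $O(|v|_{0})$. Also
\[
U^{*}(M-\zeta)\mc{F}_{\zeta}v=U^{*}(M-\zeta)\mc{E}_{\zeta}v_{1}+U^{*}(M'-\zeta)\mc{E}'_{\zeta}v_{2}+s(Y_{1}-Y_{1}')\mc{E}'_{\zeta}v_{2},
\]
so \eqref{eq:ext} and \eqref{eq:YS} give
\begin{equation}\label{eq:UF}
\|U^{*}(M-\zeta)\mc{F}_{\zeta}v\|\lesssim(\eta+s\sqrt{n})|v|_{0}\lesssim s\sqrt{n}\,|v|_{0}.
\end{equation}

Regard $\mc{B}_{\zeta}\mc{F}_{\zeta}$ as a map from $(\C^{N},|\cdot|_{0})$ to Euclidean space. Its norm is $O(1)$ on $|\zeta|\leq r$, so by the Schwarz lemma it differs from $\mc{B}_{0}$ by $O(|\zeta|/r)$. By Lemma \ref{lem:rect}, the inverse map $\mc{B}_{0}^{-1}$ has norm $O(\eta/\eta_{-})=O(n^{0.01})$. Thus, for $|\zeta|\leq crn^{-0.01}$, the operator $\mc{B}_{0}^{-1}\mc{B}_{\zeta}\mc{F}_{\zeta}$ on $(\C^{N},|\cdot|_{0})$ is within $1/2$ of the identity. It follows that $\mc{B}_{\zeta}$ is invertible and
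\[
V_{\zeta}=\mc{F}_{\zeta}(\mc{B}_{0}^{-1}\mc{B}_{\zeta}\mc{F}_{\zeta})^{-1}V.
\]
As $|Va|_{0}=\|a\|$ for $a\in\C^{n}$, the bound in \eqref{eq:goal} follows from \eqref{eq:UF}.
\end{proof}

We turn to the $n\times n$ problem. The first of two lemmas will be used to identify the density of zeros.
\begin{lemma}\label{lem:logdet}
Let $Z$ be $n\times n$ standard Gaussian and let $\Psi$ be a deterministic matrix with $\|\Psi\|\leq n^{1/5}$. Then
\[
\xi:=\log|\det(Z+\Psi)|^{2}-\log n!-n^{-1}\|\Psi\|_{\HS}^{2}\qquad\text{satisfies}\qquad\E\xi^{2}\lesssim\log^{2}n.
\]
\end{lemma}
\begin{proof}
Let $h=n^{-1}\|\Psi\|_{\HS}^{2}\leq n^{2/5}$. We may take $\Psi$ diagonal. Expand the determinant in the principal minors of $Z$, which are orthogonal, and use $n!/(n-l)!\geq n^{l}e^{-l^{2}/n}$:
\[
\frac{\E|\det(Z+\Psi)|^{2}}{n!}=\sum_{l=0}^{n}\frac{(n-l)!}{n!}e_{l}(\Psi^{*}\Psi)\leq\sum_{l=0}^{n}\frac{h^{l}e^{l^{2}/n}}{l!}\leq e^{h+1}+\sum_{l>\sqrt{n}}\Bigl(\frac{e^{2}h}{l}\Bigr)^{l}\lesssim e^{h}.
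\]
Hence $\P(\xi\geq u)\lesssim e^{-u}$.

For the lower tail we use $|\det B|^{-2}=\E_{\theta}\|B\theta\|^{-2n}$, where $\theta$ is uniform on the unit sphere of $\C^{n}$; this follows by computing $\int e^{-\|Bv\|^{2}}\diff v$ in polar coordinates. Let $y\in\C^{n}$ be standard Gaussian, $\|\mu\|^{2}\leq n/2$ and $u\geq0$. Polar coordinates and the bound $\E_{\theta}e^{2\sqrt{t}\Re\mu^{*}\theta}\leq e^{t\|\mu\|^{2}/n}$ give
\[
\E\|y+\mu\|^{-2n}1_{\{\|y+\mu\|\geq e^{-u}\}}\leq\frac{e^{-\|\mu\|^{2}}}{(n-1)!}\int_{e^{-2u}}^{\infty}e^{-t/2}\frac{\mathrm{d}t}{t}\lesssim\frac{(1+u)e^{-\|\mu\|^{2}}}{(n-1)!}.
\]
Take $y=Z\theta$ and $\mu=\Psi\theta$. The function $\theta\mapsto\|\Psi\theta\|^{2}$ has mean $h$ and Lipschitz constant $2n^{2/5}\leq\sqrt{n}$, so concentration on the sphere gives $\E_{\theta}e^{-\|\Psi\theta\|^{2}}\lesssim e^{-h}$. Therefore
\[
\E e^{-\xi}1_{\{\sigma_{\min}(Z+\Psi)\geq e^{-u}\}}\lesssim n(1+u).
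\]
With \eqref{eq:g1} we conclude that $\P(|\xi|\geq u)\lesssim n^{2}e^{-u/2}$, and the claim follows by integration.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $\Psi$ be deterministic and satisfy \eqref{eq:Psi}, and suppose that $\tau:=n^{-1}\|\Psi_{1}\|_{\HS}^{2}=1+O(n^{-1/300})$. Then two $n\times n$ standard Gaussian matrices $Z_{0},Z$ can be coupled so that
\[
\E\int_{|w|\leq R_{0}}\left|\log\Bigl|\frac{\det(Z_{0}+\Psi(w))}{\det Z_{0}}\Bigr|-\log\Bigl|\frac{\det(Z-w)}{\det Z}\Bigr|\right|\diff^{2}w\lesssim n^{-c}.
\]
\end{lemma}
\begin{proof}
Write $Z_{0}=\mc{U}^{*}\Sigma\mc{V}^{*}$, where $\Sigma$ is the diagonal matrix of singular values in increasing order, $\mc{U}$ and $\mc{V}$ are Haar unitaries, and the three factors are independent. Then
\[
D(w):=\frac{\det(Z_{0}+\Psi(w))}{\det Z_{0}}=\sum_{I\subset[n]}\frac{\det(\mc{U}\Psi(w)\mc{V})_{II}}{\det\Sigma_{II}}.
\]
Let $m=\lfloor n^{1/2400}\rfloor$ and let $D_{m}(w)$ be the same sum restricted to $I\subset[m]$. Fix $w$ with $1/m\leq|w|\leq R_{0}$. We will show that $D$ is close to $D_{m}$, and that $D_{m}$ is close to a function whose law does not depend on $\Psi$.

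\emph{Truncation.} The terms of the sum are orthogonal given $\Sigma$, as one sees by multiplying $\mc{U}$ on the left by diagonal unitaries. All $l\times l$ minors of $\mc{U}\Psi\mc{V}$ have the same second moment $b_{l}$. By Cauchy--Binet and $\|\Psi(w)\|_{\HS}^{2}\lesssim n$,
\[
b_{l}=\binom{n}{l}^{-2}e_{l}(\Psi^{*}\Psi)\leq l!\,(C/n)^{l}.
\]
With $x_{a}=\Sigma_{aa}^{-2}$ and $x'=(x_{a})_{a>1}$, it follows that
\begin{equation}\label{eq:trunc}
\E\bigl[|D-D_{m}|^{2}\,\big|\,\Sigma\bigr]\leq\Bigl(\sum_{a>m}x_{a}\Bigr)\Bigl(1+\frac{x_{1}}{n}\Bigr)\sum_{l\geq1}b_{l}\bigl(e_{l-1}(x')+ne_{l-2}(x')\bigr),
\end{equation}
where $e_{-1}=0$. By interlacing, $(x_{a})_{a>d}$ is dominated by the spectrum of the inverse Gram matrix of $n-d$ rows of $Z_{0}$. A principal $l\times l$ minor of this inverse is a product of inverse squared distances, with independent laws $1/\mathrm{Gamma}(j)$, $d<j\leq d+l$. Hence
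\[
\E e_{l}\bigl((x_{a})_{a>d}\bigr)\leq\frac{n^{l}}{l!\,d(d+1)\cdots(d+l-1)},\qquad d\geq1.
\]
The first and last factors in \eqref{eq:trunc} thus have means $O(n/m)$ and $O(1/n)$. The variable $n/x_{1}$ is exponential with mean one \cite{Ede}. So \eqref{eq:trunc} is $O(m^{-1/2})$ with probability $1-O(m^{-1/6})$, and
\[
\P\bigl(|D-D_{m}|>m^{-1/6}\bigr)\lesssim m^{-1/6}.
\]

To turn this into a relative error, write $|\det(Z_{0}+\Psi)|$ as the product of the distances from each row to the span of the previous ones. A shift makes the norm of a standard Gaussian vector stochastically larger, so for fixed $\alpha\in(0,1)$
\[
\E|D|^{-\alpha}\leq\bigl(\E|\det Z_{0}|^{2\alpha}\,\E|\det Z_{0}|^{-2\alpha}\bigr)^{1/2}=\prod_{j=1}^{n}\Bigl(\frac{\Gamma(j+\alpha)\Gamma(j-\alpha)}{\Gamma(j)^{2}}\Bigr)^{1/2}\lesssim n^{\alpha^{2}/2},
\]
where $\Gamma$ is here Euler's function. Thus $|D|\geq n^{-\alpha}$ with probability $1-O(n^{-\alpha^{2}/2})$. Choosing $\alpha$ so that $n^{\alpha}\leq m^{1/12}$, we obtain $D_{m}/D=1+O(n^{-c})$ with probability $1-O(n^{-c})$.

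\emph{The corner.} Let $\mc{U}_{m}$ be the first $m$ rows of $\mc{U}$, $\mc{V}_{m}$ the first $m$ columns of $\mc{V}$, and $\Sigma_{m}$ the upper left $m\times m$ block of $\Sigma$. Then $D_{m}=\det(1+\Sigma_{m}^{-1}\mc{U}_{m}\Psi\mc{V}_{m})$. Realise $\mc{U}_{m}$ as $(WW^{*})^{-1/2}W$ with $W$ an $m\times n$ standard Gaussian matrix, and take the polar decomposition $\Psi_{1}\mc{V}_{m}=OQ^{1/2}$, where $Q=\mc{V}_{m}^{*}\Psi_{1}^{*}\Psi_{1}\mc{V}_{m}$ and $O^{*}O=1$. Then $Z':=WO$ is $m\times m$ standard Gaussian, independent of $\Sigma$, and
\[
\sqrt{n}\,\mc{U}_{m}\Psi(w)\mc{V}_{m}=w\,(WW^{*}/n)^{-1/2}Z'Q^{1/2}+\sqrt{n}\,\mc{U}_{m}(\Psi(w)-w\Psi_{1})\mc{V}_{m}.
\]
The entries of $WW^{*}/n-1$, of $Q-\tau$ and of the last term have second moments $1/n$, $O(\|\Psi_{1}\|^{4}/n)$ and $n^{-1}\|\Psi(w)-w\Psi_{1}\|_{\HS}^{2}$ respectively. By \eqref{eq:Psi} these are all $O(n^{-0.28})$. Also $\tau=1+O(m^{-8})$ and $\E\|Z'\|_{\HS}^{2}=m^{2}$. By Markov's inequality and \eqref{eq:g1}, with probability $1-O(1/m)$,
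\[
\|\sqrt{n}\,\mc{U}_{m}\Psi(w)\mc{V}_{m}-wZ'\|\lesssim m^{-6},\qquad\sigma_{\min}(\sqrt{n}\,\Sigma_{m}+wZ')\geq m^{-3}.
\]
On this event $D_{m}/D_{*}=1+O(m^{-2})$, where
\[
D_{*}(w):=\det\bigl(1+wn^{-1/2}\Sigma_{m}^{-1}Z'\bigr).
\]

\emph{The coupling.} The pair $(\Sigma,Z')$ does not depend on $w$, and its law does not depend on $\Psi$. The function $w\mapsto-w1_{n}$ also satisfies our hypotheses, so we may perform the construction for both functions with the same $(\Sigma,Z')$. For each $w$ with $1/m\leq|w|\leq R_{0}$, the integrand in the statement is then $O(n^{-c})$ with probability $1-O(n^{-c})$. For all $|w|\leq R_{0}$ its second moment is $O(\log^{2}n)$, by Lemma \ref{lem:logdet}. The lemma follows from Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
On the event in Lemma \ref{lem:schur}, for $f\in C^{2}$ supported in $|w|\leq R$,
\begin{equation}\label{eq:PL}
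\mc{N}_{M}(f)=\frac{1}{4\pi}\int\Delta f(w)\log|\det(Z_{0}+\Psi(w))|^{2}\diff^{2}w.
\end{equation}
Condition on a $\Psi$ satisfying \eqref{eq:Psi} and let $\tau=n^{-1}\|\Psi_{1}\|_{\HS}^{2}$. For $|w|\leq R$ we have $\|\Psi(w)\|\lesssim n^{0.19}$ and
\[
n^{-1}\|\Psi(w)\|_{\HS}^{2}=\bigl(\sqrt{\tau}|w|+O(1)\bigr)^{2}=\tau|w|^{2}+O\bigl((1+\tau)R\bigr).
\]
Take $f=\phi_{R}$, for which $\int|\Delta f|\lesssim1$, $\int\Delta f=0$ and $\int|w|^{2}\Delta f=4\pi R^{2}$. By Lemma \ref{lem:logdet} and Markov's inequality, the right hand side of \eqref{eq:PL} equals $\tau R^{2}+O((1+\tau)R)$ with probability $1-O(R^{-1}\log n)$. Comparison with (c) shows that $\tau=1+O(R^{-1/3})=1+O(n^{-1/300})$ with probability $1-O(n^{-c})$.

This last event depends only on $\Psi$, so we can apply Lemma \ref{lem:pencil} conditionally on $\Psi$. The theorem follows from \eqref{eq:PL}, the same formula for $\det(Z-w)$, and Markov's inequality.
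\end{proof}

\section{Overlap Bounds}\label{sec3}
In this section $G,H,\wt{H},T,\Gamma$ are formed from $A=X\in\mc{S}_{N}(\epsilon)$, and all estimates are uniform for $z$ in compact subsets of $\D$. We write $\hat{\jmath}=j+N$ for $j\in[N]$, $\partial_{ij}=\partial/\partial X_{ij}$, and
\[
g:=\eta\Tr{H}=\eta\langle\wt{H}\rangle,\qquad Q_{p}:=\tr(T^{*}T)^{p}=\tr(\eta^{2}\wt{H}H)^{p}.
\]
Differentiating $L:=\log\det(X_{z}^{*}X_{z}+\eta^{2})$ gives
\begin{equation}\label{eq:L}
\partial_{\eta}L=2Ng,\qquad\bar{\partial}_{z}L=-N\Tr{X_{z}H},\qquad\partial_{z}\bar{\partial}_{z}L=Q_{1}.
\end{equation}

Let $\varpi=\varpi(z,\eta)$ be the positive solution of
\begin{equation}\label{eq:varpi}
1-\frac{\eta}{\varpi}-\frac{1}{\varpi^{2}+|z|^{2}}=0.
\end{equation}
The left hand side has positive derivative in $\varpi$. The solution is therefore unique, it is smooth in $z\in\D$ and $\eta\geq0$, and $\varpi=\sqrt{1-|z|^{2}}+O(\eta)$. Set
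\[
\widehat{G}:=-\begin{pmatrix}i\varpi&z\\\bar{z}&i\varpi\end{pmatrix}^{-1}\otimes1_{N}=\Bigl(1-\frac{\eta}{\varpi}\Bigr)\begin{pmatrix}i\varpi&-z\\-\bar{z}&i\varpi\end{pmatrix}\otimes1_{N}.
\]
We need the single resolvent law only on the imaginary axis. It is a variant of \cite[Theorem 3.1]{He}, and is proven in Appendix \ref{appA}.
\begin{proposition}\label{prop:LL}
For fixed $\kappa>0$, uniformly in $N^{-1+\kappa}\leq\eta\leq2$,
\[
\max_{a,b\in[2N]}|G_{ab}-\widehat{G}_{ab}|\prec(N\eta)^{-1/2}+q^{-1}.
\]
\end{proposition}
In the range of Theorem \ref{thm3}, this and the Ward identity $G^{*}G=GG^{*}=\eta^{-1}\Im G$ give
\begin{equation}\label{eq:LLcor}
\bigl|g-\sqrt{1-|z|^{2}}\bigr|\prec\nu^{-1/2},\qquad|G_{ab}|\lesssim1,\qquad\|G\mbf{e}_{a}\|=\|G^{*}\mbf{e}_{a}\|\lesssim\eta^{-1/2},
\end{equation}
the last two with very high probability. To differentiate such estimates in $z$, we use the gradient bound for Poisson's equation,
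\begin{equation}\label{eq:grad}
|\nabla u(z)|\lesssim r^{-1}\sup_{|z'-z|\leq r}|u(z')|+r\sup_{|z'-z|\leq r}|\Delta u(z')|.
\end{equation}
A related interpolation in $z$ appears in \cite{CEK}.

\subsection{Initial Estimate}
\begin{lemma}\label{lem:init}
At $\eta=1/\nu$ we have $|Q_{1}-N|\prec N/\nu$ and $Q_{3}\leq N^{3}\nu^{-2}$.
\end{lemma}
\begin{proof}
Recall that $\nu^{20}\leq q^{2}\leq N$. The second bound follows from $\|T\|\leq1/\eta$. For the first, let $u=\Tr{X_{z}H}+z(1-\eta/\varpi)$. Then $|u|\prec\nu^{-9}$ by Proposition \ref{prop:LL}, and $|\Delta u|\lesssim\nu^{3}$ because $\|G\|\leq\nu$. Taking $r=\nu^{-6}$ in \eqref{eq:grad} and using \eqref{eq:L}, we find
\[
Q_{1}/N=\partial_{z}\bigl(z(1-\eta/\varpi)\bigr)+O_{\prec}(\nu^{-3})=1+O_{\prec}(1/\nu).\qedhere
\]
\end{proof}

\subsection{Characteristic Flow}
The generator of the matrix Ornstein--Uhlenbeck process is
\[
\mc{L}:=\sum_{i,j}\Bigl(\frac{1}{N}\partial_{ij}\bar{\partial}_{ij}-\frac{1}{2}X_{ij}\partial_{ij}-\frac{1}{2}\bar{X}_{ij}\bar{\partial}_{ij}\Bigr).
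\]
The next lemma, which is deterministic, says that $\mc{L}$ acts on $Q_{p}$ essentially by transport in $(z,\eta)$.
\begin{lemma}\label{lem:flow}
For $p\in\{1,3\}$ we have
\begin{equation}\label{eq:flow}
\mc{L}Q_{p}=\Bigl(g+\frac{\eta}{2}\Bigr)\partial_{\eta}Q_{p}+\frac{1}{2}(z\partial_{z}+\bar{z}\bar{\partial}_{z})Q_{p}+pQ_{p}+\mc{R}_{p},
\end{equation}
where
\[
|\mc{R}_{1}|\lesssim N|\nabla_{z}g|^{2},\qquad|\mc{R}_{3}|\lesssim\frac{|\nabla_{z}g|}{\eta}Q_{1}^{1/4}Q_{3}^{3/4}+\frac{Q_{1}^{3/2}Q_{3}^{1/2}}{N\eta^{2}}.
\]
In addition,
\begin{equation}\label{eq:easy}
|\partial_{\eta}Q_{p}|\leq\frac{2pQ_{p}}{\eta},\qquad\frac{1}{N}\sum_{i,j}|\partial_{ij}Q_{p}|^{2}\lesssim\frac{Q_{p}^{2}}{N\eta^{2}}.
\end{equation}
\end{lemma}
\begin{proof}
The function $Q_{p}$ is homogeneous of degree $-2p$ in $(X,z,\eta)$. By Euler's identity, the first order part of $\mc{L}$ produces every term in \eqref{eq:flow} except $g\partial_{\eta}Q_{p}+\mc{R}_{p}$.

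For the second order part, write $Q_{p}=(-1)^{p}\tr(GFGF^{*})^{p}$ and use
\[
\partial_{ij}G=-G\mbf{e}_{i}\mbf{e}_{\hat{\jmath}}^{*}G,\qquad\bar{\partial}_{ij}G=-G\mbf{e}_{\hat{\jmath}}\mbf{e}_{i}^{*}G.
\]
Since $N^{-1}\sum\partial_{ij}\bar{\partial}_{ij}G=igG^{2}=g\partial_{\eta}G$, the terms in which both derivatives fall on one resolvent sum to $g\partial_{\eta}Q_{p}$. Each remaining term has the form
\[
\pm N^{-1}\tr(E_{1}\mc{C}_{l})\tr(E_{2}\mc{C}_{2p-l}),\qquad1\leq l\leq2p-1,
\]
where $\mc{C}_{l}=GF_{1}G\cdots F_{l}G$ is an alternating chain. A trace with $l=1$ equals $iN\partial_{z}g$ or $iN\bar{\partial}_{z}g$. For $2\leq l\leq6$, \eqref{eq:chain} and H\"{o}lder's inequality bound the trace norm of $\mc{C}_{l}$ by
\[
\eta^{-1}\tr(T^{*}T)^{l/2}\leq\eta^{-1}Q_{1}^{(6-l)/4}Q_{3}^{(l-2)/4}.
\]
This gives the bounds on $\mc{R}_{p}$.

The first bound in \eqref{eq:easy} holds because $\tr(ab)^{p}$ is increasing in each of the positive matrices $a=\eta\wt{H}$ and $b=\eta H$, and $-a\leq\eta\partial_{\eta}a\leq a$, and similarly for $b$. For the second, $\partial_{ij}Q_{p}$ is up to sign a sum of $2p$ entries $(\mc{C}_{2p})_{\hat{\jmath}i}$, and $\|\mc{C}_{2p}\|_{\HS}\leq Q_{p}/\eta$ by \eqref{eq:chain}.
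\end{proof}

\subsection{Green's Function Comparison}
We do not need to evolve the matrix in this section. It is enough that the law of $X$ is nearly stationary for $\mc{L}$, in the sense of the following standard estimate (cf.\ \cite{HLY}). Here $\nabla_{ij}$ is the gradient in the real and imaginary parts of $X_{ij}$.
\begin{lemma}\label{lem:stein}
Let $h$ be a $C^{3}$ function on $\C^{N\times N}$ whose derivatives of order at most three are bounded by $N^{C}$. For every $D>0$,
\[
|\E\mc{L}h(X)|\lesssim\frac{1}{Nq}\sum_{i,j}\E\sup_{|x|\leq2q^{-1/2}}|\nabla_{ij}^{3}h(X+x\mbf{e}_{i}\mbf{e}_{j}^{*})|+N^{-D}.
\]
\end{lemma}
\begin{proof}
Fix $i,j$ and expand $h$ to second order in $X_{ij}$ around zero. By the conditions on the first two moments, the $(i,j)$ term of $\mc{L}$ has mean zero on quadratic polynomials in $X_{ij},\bar{X}_{ij}$. The event $|X_{ij}|>q^{-1/2}$ contributes $O(N^{-D-2})$, by the higher moment bounds. On its complement the remainder contributes $O((|X_{ij}|/N+|X_{ij}|^{3})K)$, where $K$ is the supremum of $|\nabla_{ij}^{3}h|$ as the $(i,j)$ entry ranges over the disk of radius $q^{-1/2}$. The variable $K$ is independent of $X_{ij}$, and $\E(|X_{ij}|/N+|X_{ij}|^{3})\lesssim1/(Nq)$. Finally, $\E K\leq2\E K1_{\{|X_{ij}|\leq q^{-1/2}\}}$, which is at most twice the expected supremum in the statement.
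\end{proof}

To apply this to powers of $Q_{p}$, define
\[
D_{ij}:=\max_{1\leq l\leq3}\ \sup_{|x|\leq2q^{-1/2}}|\nabla_{ij}^{l}Q_{p}(X+x\mbf{e}_{i}\mbf{e}_{j}^{*})|.
\]
\begin{lemma}\label{lem:entry}
Suppose that $Q_{1}\prec\Theta$ in the range of Theorem \ref{thm3}, for some deterministic $\Theta\geq N$. Then, in the same range,
\[
\max_{i,j}D_{ij}\prec\Theta^{p},\qquad\sum_{i,j}D_{ij}\prec N\Theta^{p}/\eta.
\]
\end{lemma}
\begin{proof}
We first show that, for all $a,b\in[2N]$,
\begin{equation}\label{eq:cauchy}
\|\Gamma\mbf{e}_{b}\|+\|\Gamma^{*}\mbf{e}_{a}\|\prec\sqrt{\eta\Theta},\qquad|\Gamma_{ab}|\prec\eta\sqrt{\Theta}.
\end{equation}
Since $\|T\|^{2}\leq Q_{1}$, we can apply Lemma \ref{lem:hol} to $X-z$ with $\Lambda=N^{\xi}\sqrt{\Theta}$ for any $\xi>0$. Let $P'$ be the derivative of $P_{\zeta}$ at zero, and write $\Pi^{\perp}=1-\Pi$. From the definitions,
\[
P'=\partial_{\zeta}\Pi_{\zeta}|_{\zeta=0}=i\Gamma(E_{1}-E_{2}),\qquad P'=\Pi_{0}^{\perp}P'\Pi_{0},\qquad P_{\zeta}=\Pi_{\zeta}+\Pi_{\zeta}P_{\zeta}\Pi_{\zeta}^{\perp}.
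\]
By \eqref{eq:Pi} and \eqref{eq:LLcor}, the entries of $\Pi_{\zeta}-E_{1}$ are $O(\eta)$. Hence $\|\Pi_{\zeta}^{\perp}\mbf{e}_{a}\|\lesssim\sqrt{\eta}$ for $a\leq N$, and $\|\Pi_{\zeta}\mbf{e}_{a}\|\lesssim\sqrt{\eta}$ for $a>N$. The second identity therefore bounds the rows $a\leq N$ and the columns $b>N$ of $P'$ by $O(\sqrt{\eta}\Lambda)$. It also gives
\begin{equation}\label{eq:entries}
|\Gamma_{ab}|\lesssim\sqrt{\eta}\bigl(\|\Gamma\mbf{e}_{b}\|+\|\Gamma^{*}\mbf{e}_{a}\|\bigr)\qquad\text{if }a\leq N\text{ or }b>N.
\end{equation}
For $a>N$ and $b\leq N$, the third identity gives
\[
\|\mbf{e}_{a}^{*}P_{\zeta}\|\lesssim\sqrt{\eta},\qquad\|(P_{\zeta}-1)\mbf{e}_{b}\|\lesssim\sqrt{\eta},\qquad|(P_{\zeta})_{ab}|\lesssim\eta.
\]
Cauchy's estimate on $|\zeta|\leq1/(4\Lambda)$ supplies the remaining cases of \eqref{eq:cauchy}.

Now let $\mbf{e}=(\mbf{e}_{i},\mbf{e}_{\hat{\jmath}})\in\C^{2N\times2}$ and
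\[
\beta_{ij}:=\eta^{-1/2}\bigl(\|\Gamma\mbf{e}\|+\|\Gamma^{*}\mbf{e}\|\bigr)+\eta^{1/2}\bigl(\|\Gamma^{*}G\mbf{e}\|+\|\Gamma G^{*}\mbf{e}\|\bigr)+\eta^{-1}\|\mbf{e}^{*}\Gamma\mbf{e}\|.
\]
We have
\begin{equation}\label{eq:beta}
\beta_{ij}^{2}\prec\Theta,\qquad\sum_{i,j}\beta_{ij}^{2}\prec\Bigl(\frac{N}{\eta}+\frac{1}{\eta^{2}}\Bigr)\|\Gamma\|_{\HS}^{2}\prec\frac{N\Theta}{\eta}.
\end{equation}
The first bound follows from \eqref{eq:LLcor} and \eqref{eq:cauchy}. For the second we used $\|G\|\leq1/\eta$, applied \eqref{eq:entries} to three of the entries of $\mbf{e}^{*}\Gamma\mbf{e}$, and summed the fourth, $|\Gamma_{\hat{\jmath}i}|^{2}$, directly.

Adding $x$ to $X_{ij}$ replaces $G$ by $G-G\mbf{e}t\mbf{e}^{*}G$, where
\[
t=(1+\mbf{x}\mbf{e}^{*}G\mbf{e})^{-1}\mbf{x},\qquad\mbf{x}=\begin{pmatrix}0&x\\\bar{x}&0\end{pmatrix}.
\]
By \eqref{eq:LLcor}, $t$ and its derivatives in $x,\bar{x}$ are bounded for $|x|\leq2q^{-1/2}$. The matrix $\Gamma$ is replaced by $\Gamma+\Xi$, where
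\[
\Xi=-G\mbf{e}t\mbf{e}^{*}\Gamma-\Gamma\mbf{e}t\mbf{e}^{*}G+G\mbf{e}t(\mbf{e}^{*}\Gamma\mbf{e})t\mbf{e}^{*}G
\]
has bounded rank and norm $O(\beta_{ij})$. Expand $\tr((\Gamma+\Xi)^{*}(\Gamma+\Xi))^{p}$. Terms with at least two factors $\Xi,\Xi^{*}$ are $O_{\prec}(\beta_{ij}^{2}\Theta^{p-1})$. The linear terms are $\tr\Xi(\Gamma^{*}\Gamma)^{p-1}\Gamma^{*}$ and its conjugate, which are bounded by a constant times
\[
\|\Gamma\|^{2p-2}\bigl(\|\Gamma^{*}\mbf{e}\|\|\Gamma^{*}G\mbf{e}\|+\|\Gamma\mbf{e}\|\|\Gamma G^{*}\mbf{e}\|+\|\mbf{e}^{*}\Gamma\mbf{e}\|\|G^{*}\mbf{e}\|\|\Gamma^{*}G\mbf{e}\|\bigr)\prec\beta_{ij}^{2}\Theta^{p-1}.
\]
Only $t$ depends on $x$, so the derivatives of these terms obey the same bounds. Thus $D_{ij}\prec\beta_{ij}^{2}\Theta^{p-1}$, and \eqref{eq:beta} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Let $\Phi_{*}:=N^{3}\nu^{-2}$. For deterministic $\Theta\in[N,N^{7}]$ and $\Phi\in[\Phi_{*},N^{7}]$ we prove the implications
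\begin{align}
Q_{1}\prec\Theta\quad&\Longrightarrow\quad|Q_{1}-N|\prec\nu^{-1/2}\Theta,\label{eq:imp1}\\
Q_{1}\prec N,\ Q_{3}\prec\Phi\quad&\Longrightarrow\quad Q_{3}\prec\nu^{-1/2}\Phi+\Phi_{*}^{1/4}\Phi^{3/4},\label{eq:imp3}
\end{align}
where each bound is meant throughout the range of the theorem, for every compact subset of $\D$. Start from the trivial bound $Q_{p}\leq N^{2p+1}$. Finitely many applications of \eqref{eq:imp1} give $|Q_{1}-N|\prec N\nu^{-1/2}$. For any $\xi>0$, finitely many applications of \eqref{eq:imp3} then give $Q_{3}\prec N^{\xi}\Phi_{*}$. As $\|T\|^{6}\leq Q_{3}$, this proves the theorem.

We treat the two implications together, setting $\Phi=\Theta$ when $p=1$ and $\Theta=N$ when $p=3$. Let $b$ be the right hand side of the desired bound. In both cases
\[
b\geq\nu^{-1/2}\Phi,\qquad b\geq q^{-1/3}\Theta^{p}.
\]
By \eqref{eq:L} and \eqref{eq:easy}, $|\Delta_{z}g|=2|\partial_{\eta}Q_{1}|/N\prec\Theta/(N\eta)$. Apply \eqref{eq:grad} to $u=g-\sqrt{1-|z|^{2}}$ with $r^{2}=\nu^{-1/2}N\eta/\Theta=o(1)$. Using \eqref{eq:LLcor} and $\Theta/(N\eta)\geq\nu$, we obtain
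\[
|\nabla_{z}g|^{2}\prec\frac{\nu^{-1/2}\Theta}{N\eta}.
\]
Inserting this into Lemma \ref{lem:flow} and using $N\eta\geq\nu$ gives
\[
\eta|\mc{R}_{1}|\prec\nu^{-1/2}\Theta,\qquad\eta|\mc{R}_{3}|\prec\Phi_{*}^{1/4}\Phi^{3/4}+\Phi_{*}^{1/2}\Phi^{1/2},
\]
so $|\mc{R}_{p}|\prec b/\eta$ in both cases.

Fix a target point $(z_{1},\eta_{1})$ and let $\rho=\sqrt{1-|z_{1}|^{2}}$. For $\eta\in[\eta_{1},1/\nu]$ put
\[
z(\eta):=z_{1}e^{(\eta-\eta_{1})/(2\rho)},\qquad S(\eta):=Q_{p}(z(\eta),\eta)-N1_{\{p=1\}}.
\]
Along this path $|g+\eta/2-\rho|\prec\nu^{-1/2}$. Hence \eqref{eq:flow} and \eqref{eq:easy} yield
\[
\rho S'=\mc{L}S+O_{\prec}(b/\eta),\qquad\frac{1}{N}\sum_{i,j}|\partial_{ij}S|^{2}\prec b^{2}/\eta.
\]
By the chain rule, for fixed $m\geq2$,
\[
\rho(S^{2m})'=\mc{L}(S^{2m})+O_{\prec}\Bigl(\frac{b}{\eta}(|S|+b)^{2m-1}\Bigr).
\]
We take expectations and use Lemma \ref{lem:stein} with $h=S^{2m}$. By Lemma \ref{lem:entry}, changing one entry by at most $2q^{-1/2}$ changes $S$ by $O_{\prec}(b)$, and
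\[
\frac{1}{Nq}\sum_{i,j}\sup_{x}|\nabla_{ij}^{3}S^{2m}|\prec\frac{1}{Nq}\sum_{l=1}^{3}\sum_{i,j}D_{ij}^{l}(|S|+b)^{2m-l}\prec\sum_{l=1}^{3}\frac{\Theta^{pl}}{q\eta}(|S|+b)^{2m-l}\lesssim\frac{b}{\eta}(|S|+b)^{2m-1}.
\]
All these quantities are deterministically bounded by powers of $N$, so the estimates pass to expectations. By H\"{o}lder's inequality, $y(\eta):=(\E S^{2m}+b^{2m})^{1/(2m)}$ satisfies $|y'|\lesssim N^{\xi}b/\eta$ for every $\xi>0$. Lemma \ref{lem:init} gives $y(1/\nu)\lesssim N^{\xi}b$, and hence $y(\eta_{1})\lesssim N^{\xi}b\log N$. Since $m$ and $\xi$ are arbitrary, $|S(\eta_{1})|\prec b$. This proves \eqref{eq:imp1} and \eqref{eq:imp3}.\qed

\section{Proof of Theorem \ref{thm1}}\label{sec4}
Fix $z\in\D$. For $\eta\geq0$ and $f\in C^{2}_{c}(\C)$, let
\[
L_{\eta}(w):=\log\det\bigl(|X-z-N^{-1/2}w|^{2}+\eta^{2}\bigr),\qquad\mc{N}^{\eta}(f):=\frac{1}{4\pi}\int\Delta f(w)L_{\eta}(w)\diff^{2}w.
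\]
Girko's formula is the identity $\mc{N}^{0}(f)=\mc{N}_{X-z}(f)$. For $\eta>0$, \eqref{eq:L} gives
\begin{equation}\label{eq:Neta}
\mc{N}^{\eta}(f)=\frac{1}{\pi}\int f(w)\Tr{T^{*}T}\diff^{2}w,\qquad T=T_{z+N^{-1/2}w}(\eta).
\end{equation}
The effect of the regularisation is controlled by the following bound, proven in Appendix \ref{appB}.
\begin{lemma}\label{lem:LSV}
Let $X\in\mc{S}_{N}(\epsilon)$ and fix $\xi,D>0$. Uniformly for $z$ in compact subsets of $\D$ and $y\geq1$,
\[
\P\bigl(\|(X-z)^{-1}\|_{\HS}^{2}\geq N^{2}y\bigr)\lesssim N^{\xi}/y+N^{-D},
\]
where the norm is infinite if $X-z$ is singular.
\end{lemma}

\begin{lemma}\label{lem:reg}
Let $\nu$ be as in Theorem \ref{thm3}, let $1\leq r\leq N^{1/4}$ and fix $R_{0}$. Then
\[
\int_{|w|\leq r}|L_{\nu/N}-L_{0}|\diff^{2}w\prec\nu r^{2},\qquad\E\min\Bigl(1,\int_{|w|\leq R_{0}}|L_{1/(\nu N)}-L_{0}|\diff^{2}w\Bigr)\lesssim\nu^{-1/2}.
\]
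\end{lemma}
\begin{proof}
Let $\sigma_{a}(w)$ be the singular values of $X-z-N^{-1/2}w$, so that $L_{\eta}-L_{0}=\sum_{a}\log(1+\eta^{2}/\sigma_{a}^{2})$. By Lemma \ref{lem:LSV}, Fubini's theorem and Markov's inequality, the set of $|w|\leq N^{1/4}$ with $\sigma_{\min}(w)<e^{-\log^{2}N}$ has area $O_{\prec}(N^{-D})$ for every $D$. With very high probability $\|X\|\leq N$. In that case $L_{\eta}-L_{0}$ has $L^{2}$ norm at most $N^{2}$ on this disk, as one sees by writing $L_{0}$ as a sum over eigenvalues. So the exceptional set contributes $O_{\prec}(N^{-D})$ to both integrals.

Outside it, the inequality $\log(1+x)\leq(1+\log(1+x))\frac{x}{1+x}$ gives
\[
0\leq L_{\eta}-L_{0}\lesssim(\log N)^{2}\,\eta^{2}\tr H(\eta)\prec1+N\eta,
\]
where we used Proposition \ref{prop:LL} and the monotonicity of $\eta^{2}\tr H(\eta)$. This proves the first claim. For $\eta=1/(\nu N)$ the integrand is $O_{\prec}(1)$. For each $w$ it is also at most $\eta^{2}\sum_{a}\sigma_{a}^{-2}\leq1/\nu$ with probability $1-O(N^{\xi}/\nu)$, by Lemma \ref{lem:LSV}. This proves the second claim.
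\end{proof}

Combining the first bound with \eqref{eq:Neta} and Theorem \ref{thm3}, we obtain a local circular law: for $f$ supported in $|w|\leq r$,
\begin{equation}\label{eq:LCL}
\Bigl|\mc{N}_{X-z}(f)-\frac{1}{\pi}\int f\Bigr|\prec\nu^{-1/2}\int|f|+\nu r^{2}\|\Delta f\|_{\infty}.
\end{equation}
Since $\nu$ can be any small power of $N$, the number of rescaled eigenvalues in a fixed disk is $O_{\prec}(1)$.

\paragraph{The Gaussian-divisible matrix}
Let $Y$ be an independent standard Gaussian matrix and
\[
X(t):=e^{-t/2}X+N^{-1/2}(1-e^{-t})^{1/2}Y.
\]
Then $X(t)\in\mc{S}_{N}(\epsilon)$, with constants independent of $t$. Take $n=2\lfloor q^{1/20}/2\rfloor$ and $t_{1}=n^{5}/N$. For a suitable $C_{0}$, we have $X(t_{1})-z\in\mc{M}_{N}(n,C_{0})$ with very high probability. Indeed, (a) follows from Proposition \ref{prop:LL}, (b) from Theorem \ref{thm3} with $\nu=n$, and (c) from \eqref{eq:LCL} with $\nu=r=R$. Proposition \ref{prop:LL} also gives (a) for $A=e^{-t_{1}/2}X-z$. So, for $X$ in a set of very high probability, Theorem \ref{thm2} applies conditionally on $X$.

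Let $f_{1},\dots,f_{k}$ be supported in $|w|\leq R_{0}$ with $\|f_{a}\|_{C^{2}}\leq1$. Let $\chi:\C^{k}\to\C$ satisfy $\|\chi\|_{C^{3}}\leq1$, and write $\mc{N}(\mbf{f})=(\mc{N}(f_{a}))_{a\leq k}$. We have shown that
\begin{equation}\label{eq:div}
\E\chi\bigl(\mc{N}_{X(t_{1})-z}(\mbf{f})\bigr)=\E\chi\Bigl(\sum_{i}\mbf{f}(\lambda_{i}(Z))\Bigr)+O(N^{-c}).
\end{equation}

\paragraph{Removing the Gaussian component}
Let $\nu=q^{1/10}$, $\eta=1/(\nu N)$ and $h(X):=\chi(\mc{N}^{\eta}(\mbf{f}))$. By Lemma \ref{lem:reg},
\[
\E h(X(t))=\E\chi\bigl(\mc{N}_{X(t)-z}(\mbf{f})\bigr)+O(\nu^{-1/2}).
\]
The Ward identity gives $|\partial_{\eta}G_{ab}|\leq\eta^{-1}\max_{a',b'}|G_{a'b'}|$, so $\eta\max_{a,b}|G_{ab}|$ is nondecreasing in $\eta$. Comparing with the scale $\nu/N$, we see that $\max|G_{ab}|\lesssim\nu^{2}$ at the scale $\eta$, with very high probability. As $\nu^{2}q^{-1/2}=o(1)$, this bound survives a change of one entry by $2q^{-1/2}$. An $l$-th derivative of $L_{\eta}$ in one entry is a homogeneous polynomial of degree $l$ in entries of $G$, so $|\nabla_{ij}^{3}h|\lesssim\nu^{6}$. By Lemma \ref{lem:stein},
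\[
|\E h(X(t_{1}))-\E h(X)|\leq\int_{0}^{t_{1}}|\E\mc{L}h(X(t))|\diff t\lesssim\frac{Nt_{1}\nu^{6}}{q}\leq q^{-3/20}.
\]
Hence \eqref{eq:div} holds with $X$ in place of $X(t_{1})$.

\paragraph{Correlation functions}
The eigenvalues of $Z$ form a determinantal process with kernel
\[
\frac{1}{\pi}e^{-(|w|^{2}+|w'|^{2})/2}\sum_{l<n}\frac{(\bar{w}w')^{l}}{l!};
\]
see \cite{Gin}. On a fixed disk their correlation functions are therefore $\rho^{(k)}_{GinUE}+O(e^{-n})$, and their number has bounded moments. So the linear statistics on both sides of \eqref{eq:div} are $O_{\prec}(1)$, and they are always at most $N$.

Apply \eqref{eq:div} to a function $\chi$ that equals $y_{1}\cdots y_{k}$ when $\max|y_{a}|\leq N^{\xi}$ and has $C^{3}$ norm $O(N^{k\xi})$. For small $\xi$, this shows that the mixed moments of the linear statistics agree up to $O(N^{-c})$. By inclusion--exclusion, a sum of $\prod_{a}f_{a}$ over distinct indices is a polynomial in the linear statistics of products of the $f_{a}$. Theorem \ref{thm1} therefore holds for $f=f_{1}\otimes\cdots\otimes f_{k}$, with error $O(N^{-c}\prod_{a}\|f_{a}\|_{C^{2}})$.

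For general $f\in C^{2}_{c}(\C^{k})$, let $f_{\delta}$ be its convolution with a smooth compactly supported mollifier at scale $\delta\leq1$. Since $\|f-f_{\delta}\|_{\infty}\lesssim\delta$, replacing $f$ by $f_{\delta}$ changes each side by $O(N^{\xi}\delta)$. For a suitable fixed cutoff $\psi\in C_{c}^{\infty}(\C)$, Fourier inversion gives
\[
f_{\delta}(\mbf{w})=\int_{\C^{k}}\hat{f}_{\delta}(\mbf{p})\prod_{a=1}^{k}\psi(w_{a})e^{i\Re\bar{p}_{a}w_{a}}\diff\mbf{p},\qquad\int_{\C^{k}}|\hat{f}_{\delta}(\mbf{p})|\prod_{a=1}^{k}(1+|p_{a}|)^{2}\diff\mbf{p}\lesssim\delta^{-4k}.
\]
The total error is $O(N^{\xi}\delta+N^{-c}\delta^{-4k})$. Taking $\delta=N^{-c/(4k+1)}$ and $\xi$ small proves Theorem \ref{thm1}.\qed

\appendix
\section{Proof of Proposition \ref{prop:LL}}\label{appA}
We use the usual Schur complement argument, as in \cite{EKYY}. Let $x,y$ be independent vectors of length at most $N$, with independent entries satisfying the conditions of Definition \ref{def1}. For deterministic $v$ and $B$,
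\begin{equation}\label{eq:LDE}
|v^{*}x|\prec\frac{\|v\|_{\infty}}{q}+\frac{\|v\|}{\sqrt{N}},\qquad\Bigl|x^{*}Bx-\frac{\tr B}{N}\Bigr|+|x^{*}By|\prec\frac{\max|B_{ab}|}{q}+\frac{\|B\|_{\HS}}{N}
\end{equation}
(cf.\ \cite[Lemma 3.8]{EKYY}). Rosenthal's inequality gives the bounds for $v^{*}x$ and for the diagonal part of $x^{*}Bx$. Applying the first bound twice gives the bound for $x^{*}By$, and the off-diagonal part of $x^{*}Bx$ reduces to this by decoupling.

Let $\delta=(N\eta)^{-1/2}+q^{-1}$ and $\Lambda=\max|G_{ab}-\widehat{G}_{ab}|$. Let $G_{[i]}$ be the $2\times2$ block of $G$ with indices $\{i,\hat{\imath}\}$, and let $G^{(i)}$ be the resolvent with these indices removed. Let $\mbf{h}_{i}$ consist of the columns $i,\hat{\imath}$ of $G^{-1}$ with the rows $i,\hat{\imath}$ removed; it is independent of $G^{(i)}$. For $a,b\notin\{i,\hat{\imath}\}$,
\begin{gather*}
G_{[i]}^{-1}=\begin{pmatrix}-i\eta&X_{ii}-z\\\bar{X}_{ii}-\bar{z}&-i\eta\end{pmatrix}-\mbf{h}_{i}^{*}G^{(i)}\mbf{h}_{i},\\
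G_{[i],b}=-G_{[i]}\mbf{h}_{i}^{*}G^{(i)}\mbf{e}_{b},\qquad G^{(i)}_{ab}=G_{ab}-G_{a,[i]}G_{[i]}^{-1}G_{[i],b}.
\end{gather*}
On the event $\Lambda\leq c_{0}$, for a small constant $c_{0}$, we have $\eta+g\simeq1$ and the entries of $G$ and $G^{(i)}$ are bounded. At $\eta=2$ these properties hold deterministically.

Assume these properties. By the Ward identity, the columns of $G^{(i)}$ have norm $O(\eta^{-1/2})$. By interlacing, both diagonal blocks of $G^{(i)}$ have trace $iNg+O(1/\eta)$. Thus \eqref{eq:LDE} and $|X_{ii}|\prec1/q$ give
\begin{equation}\label{eq:block}
G_{[i]}=-\begin{pmatrix}i(\eta+g)&z\\\bar{z}&i(\eta+g)\end{pmatrix}^{-1}+O_{\prec}(\delta),\qquad G_{[i],b}=O_{\prec}(\delta).
\end{equation}
Averaging the diagonal entries over $i$ yields $g=(\eta+g)/((\eta+g)^{2}+|z|^{2})+O_{\prec}(\delta)$. In other words, $\eta+g$ solves \eqref{eq:varpi} up to $O_{\prec}(\delta)$. The derivative of the left hand side of \eqref{eq:varpi} is bounded below on compact subsets of $(0,\infty)$, so $\eta+g=\varpi+O_{\prec}(\delta)$. Then \eqref{eq:block} gives $\Lambda\prec\delta$.

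We have shown that $\Lambda\prec\delta$ at $\eta=2$, and that $\Lambda1_{\{\Lambda\leq c_{0}\}}\prec\delta$ for all $\eta$ in the range. Since $\Lambda$ is $O(N^{2})$-Lipschitz in $\eta$, the proposition follows by decreasing $\eta$ in steps of $N^{-3}$ and taking a union bound.\qed

\section{Proof of Lemma \ref{lem:LSV}}\label{appB}
We follow the method of Rudelson--Vershynin \cite{RV}, using a version of the randomised least common denominator of Livshyts--Tikhomirov--Vershynin \cite{LTV} (see \cite{JS} for complex entries). The theorems of \cite{LTV,JS} assume uniformly anti-concentrated entries, which excludes sparse matrices. In our setting the argument is short, because the local law rules out compressible normal vectors and we can afford to lose a factor $N^{\xi}$.

Let $K=N^{\kappa}$, where $\kappa=\min(\xi/3,\epsilon/10)$, and let $C_{1}=D+4$. Denote the rows of $X_{z}$ by $a_{i}$. Fix $i_{0}$ and let $B$ be $X_{z}$ without row $i_{0}$. Choose $v\in\ker B$ with $\|v\|^{2}=N$, as a function of $B$. A vector of norm $\sqrt{N}$ is called \emph{flat} if its entries are bounded by $K$.

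\paragraph{The normal vector is flat}
Let $\eta=K/N$. Since $X_{z}v=(a_{i_{0}}v)\mbf{e}_{i_{0}}$, we have
\[
v=(a_{i_{0}}v)HX_{z}^{*}\mbf{e}_{i_{0}}+\eta^{2}Hv.
\]
By Proposition \ref{prop:LL}, with very high probability the entries of $HX_{z}^{*}$ are bounded by $1$, and $|\eta^{2}(Hv)_{j}|\leq\eta H_{jj}^{1/2}\|v\|\lesssim\sqrt{K}$. By \eqref{eq:LDE}, $a_{i_{0}}v=-zv_{i_{0}}+O_{\prec}(1+\|v\|_{\infty}/q)$. Hence
\[
\|v\|_{\infty}\leq(|z|+o(1))\|v\|_{\infty}+O(\sqrt{K}),
\]
and $v$ is flat with very high probability.

\paragraph{A small ball estimate}
For $t\in\C$ and $w\in\C^{N}$, let
\[
\psi_{ij}(t):=1-|\E e^{2i\Re tX_{ij}}|^{2}=\tfrac{1}{2}\E\bigl|1-e^{2i\Re t(X_{ij}-X_{ij}')}\bigr|^{2},\qquad[w]_{i}^{2}:=\sum_{j}\psi_{ij}(w_{j}),
\]
where $X'$ is an independent copy of $X$. The second expression shows that $\sqrt{\psi_{ij}}$ and $[\cdot]_{i}$ are even and subadditive. Taylor expansion and the fourth moment bound give, for a constant $c_{0}>0$,
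\begin{equation}\label{eq:psi}
\psi_{ij}(t)\leq2|t|^{2}/N\quad\text{for all }t,\qquad\psi_{ij}(t)\geq|t|^{2}/N\quad\text{for }|t|\leq c_{0}q.
\end{equation}
For flat $u$ define
\[
d(u):=\inf\bigl\{|\theta|:\theta\in\C,\ |\theta|\geq K,\ \min_{i}[\theta u]_{i}\leq K/2\bigr\}.
\]
By \eqref{eq:psi}, $d(u)\geq c_{0}q/K$.

Let $w=\theta u+u'$ be deterministic, with $u$ flat, $0<|\theta|\leq\min(d(u),2N^{C_{1}})$ and $\|u'\|_{\infty}\leq1$. Let $\gamma$ be a standard complex Gaussian variable, so that $e^{-|x|^{2}}=\E e^{2i\Re\gamma x}$. If $K^{2}/|\theta|\leq|\gamma|<K$, then $[\gamma w/K]_{i}\geq K/2-\sqrt{2}$, by the definition of $d(u)$ and subadditivity. Therefore, for every row,
\begin{equation}\label{eq:smallball}
\E e^{-|a_{i}w|^{2}/K^{2}}\leq\E_{\gamma}e^{-[\gamma w/K]_{i}^{2}/2}\leq\frac{K^{4}}{|\theta|^{2}}+2e^{-K^{2}/32}\leq\frac{2K^{4}}{|\theta|^{2}}.
\end{equation}

\paragraph{The normal vector has large denominator}
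Let $c_{0}q/K\leq d\leq N^{C_{1}}$. Let $\mc{W}$ be the open set of all $w=\theta u+u'$, where $u$ is flat, $|\theta|=d(u)\in[d,2d]$, $\min_{i}[\theta u]_{i}\leq K/2$ and $\|u'\|_{\infty}<1$. Every $w\in\mc{W}$ satisfies $\|w\|_{\infty}\leq3Kd$, and $[w]_{i}\leq K$ for some $i$. For that $i$, at least half of the coordinates satisfy $\psi_{ij}(w_{j})\leq2K^{2}/N$.

By subadditivity and \eqref{eq:psi}, two points of the set $\{\psi_{ij}\leq2K^{2}/N\}$ are either within $3K$ of each other or more than $c_{0}q$ apart. This set therefore fills a fraction $O(K^{2}/q^{2})$ of the disk of radius $3Kd$. Summing over $i$ and over the choice of coordinates, we get
\[
\operatorname{Vol}(\mc{W})\leq N2^{N}(9\pi K^{2}d^{2})^{N}(CK^{2}/q^{2})^{N/2}\leq(CK^{3}d^{2}/q)^{N}.
\]
For $w\in\mc{W}$, independence of the rows and \eqref{eq:smallball} give $\P(\|Bw\|^{2}\leq K^{2}N)\leq e^{N}(2K^{4}/d^{2})^{N-1}$. Hence
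\begin{equation}\label{eq:vol}
\E\operatorname{Vol}\{w\in\mc{W}:\|Bw\|^{2}\leq K^{2}N\}\leq d^{2}(CK^{7}/q)^{N}\leq e^{-N}.
\end{equation}

With very high probability $\|B\|_{\HS}^{2}\leq KN$, by \eqref{eq:LDE}. Suppose that this holds, that $v$ is flat, and that $d(v)\in[d,2d]$, with the infimum attained at $\theta$. If $u'$ is uniform in the unit polydisk, then $\theta v+u'\in\mc{W}$ and $\E_{u'}\|B(\theta v+u')\|^{2}=\|B\|_{\HS}^{2}/2$. The volume in \eqref{eq:vol} is then at least $\pi^{N}/2\geq1$, so this event has probability at most $e^{-N}$. A union bound over $O(\log N)$ values of $d$ shows that $v$ is flat and $d(v)>N^{C_{1}}$ with very high probability.

\paragraph{Conclusion}
Let $r_{i}$ be the distance from $a_{i}$ to the span of the other rows. Then $r_{i_{0}}\geq|a_{i_{0}}v|/\sqrt{N}$. Condition on $B$ and apply \eqref{eq:smallball} with $u=v$, $u'=0$ and $\theta=K\sqrt{x/N}$. For $1\leq x\leq N^{C_{1}}$ this gives
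\[
\P(r_{i_{0}}^{-2}\geq x)\lesssim K^{2}N/x,
\]
where the exceptional event has been absorbed into the right hand side. Since $\|X_{z}^{-1}\|_{\HS}^{2}=\sum_{i}r_{i}^{-2}$, we obtain
\[
\P\bigl(\|X_{z}^{-1}\|_{\HS}^{2}\geq x\bigr)\leq\frac{1}{x}\sum_{i}\E\min(r_{i}^{-2},x)\lesssim\frac{K^{2}N^{2}\log N}{x}.
\]
The lemma follows on taking $x=N^{2}\min(y,N^{D+1})$.\qed

\end{document}
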